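\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\find}{\mathit{find}}
\newcommand{\unite}{\mathit{unite}}
\newcommand{\wait}{\mathit{wait}}
\newcommand{\inl}{\mathit{in}}
\newcommand{\rel}{\mathit{rel}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\scan}{\mathit{scan}}
\newcommand{\merge}{\mathit{merge}}

\begin{document}

\title{Finding Dominators One Arc at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fraczak, Georgiadis, Miller, and Tarjan proved that the dominators of a flow graph can be found using lists, maps, and static tree disjoint set union, in near-linear or linear time according to how the sets are implemented. We give a short proof of this theorem by means of a simpler algorithm. Each vertex looks at one entering arc at a time and, if it cannot dispose of that arc, waits on the set containing the arc's other end. After a depth-first search, the algorithm needs one main loop and one disjoint set structure. It computes no nearest common ancestors, semidominators, loop nesting forest, or arc counts, and its analysis never changes the graph.
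\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $G=(V,A,s)$ be a \emph{flow graph}, that is, a directed graph in which all vertices can be reached from the start vertex $s$. We say that $u$ \emph{dominates} $v$ if $u$ lies on all paths from $s$ to $v$. For $v\ne s$, the dominators of $v$ other than $v$ itself are exactly the dominators of one vertex $d(v)$, the \emph{immediate dominator} of $v$. The problem is to compute $d$, the parent function of the \emph{dominator tree}. Its best-known use is in compilers~\cite{cytron}. We write $n$ and $m$ for the numbers of vertices and arcs, and assume $n>1$, so that $n=O(m)$.

The algorithm of Lengauer and Tarjan~\cite{lt} solves the problem in $O(m\alpha(n,m/n))$ time, where $\alpha$ is the inverse Ackermann function. It first computes semidominators, with the help of a data structure that evaluates minima along tree paths. Further machinery reduces the time to $O(m)$~\cite{ahlt,bgkrtw}. Another route is to reduce the problem to acyclic graphs using a loop nesting forest~\cite{ramalingam}, and then to compute nearest common ancestors (nca's) in a growing tree~\cite{rr}.

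Gabow~\cite{gabow} and Fraczak, Georgiadis, Miller, and Tarjan~\cite{fgmt} showed that the only nontrivial data structure required is one for disjoint set union on a tree known in advance. Gabow's method rests on his theory of minset posets. The method of Fraczak et al., which is the closest to ours, contracts the arcs of a depth-first spanning tree from the bottom up. To schedule the contractions in a general graph it maintains two counters per vertex and computes either nca's or a loop nesting forest. Its proof takes more than a dozen lemmas, and introduces auxiliary arcs to keep the dominators of the contracted graph unchanged. Implementations are studied in~\cite{glpt}.

We prove the same theorem, for all flow graphs and with the same time bounds. We retain from~\cite{fgmt} the bottom-up order and the two reasons for contracting, and make two changes. First, when vertex $u$ is being processed, we keep track of domination only by $u$ and the vertices still to be processed. This is all that the rest of the computation needs, and it makes auxiliary arcs unnecessary. Second, instead of counting the arcs that prevent a contraction, we hold on to one of them, and look for another only when that one ceases to serve. A cycle is contracted only if this search runs into it. This removes the counters, the nca's, and the loop nesting forest. The second idea is modeled on the watched literals of satisfiability solvers~\cite{chaff}.

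The rest of the paper has three sections. Section~\ref{sec:blocks} gives two merging rules and proves that they find the dominators. Section~\ref{sec:waiting} shows how to apply the rules efficiently and proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:remarks} compares the algorithm with earlier ones. Beyond the basic properties of depth-first search and dominators, we use only the known time bounds for disjoint set union.

\section{Finding Dominators by Merging Blocks}
\label{sec:blocks}

Do a depth-first search of $G$ from $s$. Let $T$ be the resulting spanning tree and $p$ its parent function. Ancestors, descendants, and tree paths always refer to $T$, and each vertex counts as its own ancestor and descendant. We name the vertices $1,\dots,n$ in the order in which they are discovered, so $s=1$. The descendants of $v$ are the vertices discovered between the discovery of $v$ and the time $v$ is finished, and they are also the vertices finished in this interval. For each arc $(x,y)$, vertex $y$ is discovered before $x$ is finished~\cite{dfs}. All dominators of $v$ lie on the tree path to $v$, so $d(v)$ is the largest dominator of $v$ other than $v$.

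We need one standard fact about the search and one about dominators.

\begin{lemma}
\label{lem:dfs}
Let $a\ne b$, and suppose some arc leads from a descendant of $a$ to a descendant of $b$.
\begin{itemize}
\item[(i)] If $a<b$, then $b$ is a descendant of $a$.
\item[(ii)] If $a$ is not a descendant of $b$, then $a$ is finished after $b$.
\end{itemize}
\end{lemma}
\begin{proof}
The arc shows that $b$ is discovered before $a$ is finished. If $a<b$, then $b$ is discovered during the interval of $a$, which gives (i). If $a$ is finished before $b$, then it is finished during the interval of $b$, which gives (ii).
\end{proof}

Let $\Delta_u(x)$ be the set of dominators of $x$ that are at most $u$.

\begin{lemma}
\label{lem:path}
If there is a path from $x$ to $y$ on which every vertex after the first exceeds $u$, then $\Delta_u(y)\subseteq\Delta_u(x)$.
\end{lemma}
\begin{proof}
For $t\le u$, a path from $s$ to $x$ that avoids $t$ extends to a path from $s$ to $y$ that avoids $t$.
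\end{proof}

The algorithm maintains a partition of $V$ into \emph{blocks}, initially singletons, each of which induces a connected subtree of $T$. The top vertex of a block is its \emph{leader}. We write $B(v)$ for the block with leader $v$, and $\find(x)$ for the leader of the block containing $x$. A block contains the tree path from its leader to any of its members. In particular, if $x$ is a descendant of a leader $v$, then so is $\find(x)$. The only way we change the partition is to \emph{link} a leader $r\ne s$, which means to add $B(r)$ to the block containing $p(r)$.

There is one iteration for each $u$ from $n$ down to $1$. Iteration $u$ links only vertices greater than $u$, so $u$ is a leader throughout it. It uses two rules, each applied to a leader $v>u$. An arc \emph{into} $B(v)$ is any arc $(x,y)$ with $y\in B(v)$.

\begin{description}
\item[Rule 1:] If every arc into $B(v)$ comes from $B(u)\cup B(v)$, set $\dom(v)\leftarrow u$ and link $v$.
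\item[Rule 2:] If an arc into $B(v)$ comes from a descendant $x$ of $v$, then for each leader $r\ne v$ on the tree path from $v$ to $x$, set $\rel(r)\leftarrow v$ and link $r$.
\end{description}

Rule 1 adds $B(v)$ to $B(u)$, since $(p(v),v)$ is an arc into $B(v)$ from outside it. Rule 2 adds to $B(v)$ all the blocks that meet the tree path from $v$ to $x$. The value $\dom(v)$ is the output for $v$, and $\rel(r)=v$ records that $r$ is to receive the same output as $v$.

A \emph{witness} for a leader $v>u$ is an arc into $B(v)$ from a vertex that is neither in $B(u)$ nor a descendant of $v$. If $v$ has no witness, one of the rules applies to $v$ and reduces the number of blocks. Thus every iteration of the following algorithm can be completed.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{center}
\textbf{Algorithm WD: Find Dominators Using Witnesses, Version 1}
\end{center}
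\begin{description}
\item[Initialization:] Compute $T$ and the vertex numbering. Make each vertex a block.
\item[Main Loop:] For $u=n$ down to $1$, apply Rules 1 and 2 in any order, stopping at any time at which every leader $v>u$ has a witness.
\item[Last Pass:] For $r=2$ to $n$, if $\rel(r)$ is defined, set $\dom(r)\leftarrow\dom(\rel(r))$.
\end{description}
\end{minipage}}
\end{center}

We shall prove that the following invariants hold during iteration $u$.
\begin{itemize}
\item[(a)] If $x$ and $y$ are in the same block, then $\Delta_u(x)=\Delta_u(y)$.
\item[(b)] Every leader $v>u$ has $d(v)\le u$.
\end{itemize}

\begin{lemma}
\label{lem:rules}
If (a) and (b) hold before a rule is applied, they hold afterward. Moreover, $d(v)=u$ in Rule 1, and $d(r)=d(v)$ for each $r$ linked in Rule 2.
\end{lemma}
\begin{proof}
The rules create no leaders, so they preserve (b).

In Rule 1 we have $s\notin B(v)$, so every path from $s$ to $v$ enters $B(v)$ from some $x\in B(u)$. By (a), $u$ dominates $x$. Hence $u$ dominates $v$, and $d(v)=u$ by (b). It follows that $\Delta_u(v)=\Delta_u(u)$, so (a) is preserved.

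In Rule 2, let $(x,y)$ be the arc, and let $r$ be a leader on the tree path from $v$ to $x$. This path followed by $(x,y)$ contains only descendants of $v$, all of which exceed $u$. Lemma~\ref{lem:path} and (a) give
\[
\Delta_u(v)=\Delta_u(y)\subseteq\Delta_u(r)\subseteq\Delta_u(v).
\]
Thus $\Delta_u(r)=\Delta_u(v)$, and (a) is preserved. By (b), the largest element of this set is both $d(r)$ and $d(v)$.
\end{proof}

\begin{lemma}
\label{lem:witness}
If (a) holds and every leader greater than $u$ has a witness, then $u$ dominates no leader other than itself.
\end{lemma}
\begin{proof}
Otherwise, among the leaders other than $u$ that $u$ dominates, let $v$ be the one finished last. Then $v>u$, so $v$ has a witness $(x,y)$. Let $r=\find(x)$. Since $y\ge v>u$, Lemma~\ref{lem:path} and (a) give
\[
u\in\Delta_u(v)=\Delta_u(y)\subseteq\Delta_u(x)=\Delta_u(r).
\]
By the definition of a witness, $r\ne u$ and $r$ is not a descendant of $v$. By Lemma~\ref{lem:dfs}(ii), $r$ is finished after $v$, contrary to the choice of $v$.
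\end{proof}

\begin{theorem}
\label{thm:v1}
Version 1 of Algorithm WD ends with $\dom(v)=d(v)$ for all $v\ne s$.
\end{theorem}
\begin{proof}
Invariants (a) and (b) are trivial at the start of iteration $n$, and Lemma~\ref{lem:rules} maintains them within an iteration. Consider the passage from $u$ to $u-1$. Invariant (a) survives because $\Delta_{u-1}(x)=\Delta_u(x)\setminus\{u\}$. Invariant (b) survives because $d(u)<u$ and, by Lemma~\ref{lem:witness}, no leader has immediate dominator $u$.

Since $s=1$ dominates all vertices, Lemma~\ref{lem:witness} shows that $s$ is the only leader left after iteration $1$. So each $r\ne s$ has been linked, exactly once. By Lemma~\ref{lem:rules}, at that time either $\dom(r)$ was set to $d(r)$, or $\rel(r)$ was set to a vertex $v$ with $1<v<r$ and $d(v)=d(r)$. The last pass therefore fills in the remaining values correctly.
\end{proof}

\section{Finding the Merges by Waiting}
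\label{sec:waiting}

We store the blocks in a disjoint set structure, each named by its leader. Linking $r$ is the operation $\unite(p(r),r)$, which combines the sets containing its two arguments and retains the name of the first. The search also records the number $\mathit{size}(v)$ of descendants of each vertex $v$. Then $x$ is a descendant of $v$ exactly when $v\le x<v+\mathit{size}(v)$.

Each leader $v$ has two lists. The list $\inl(v)$ holds the arcs into $B(v)$ that remain to be examined. To \emph{scan} $v$, we delete arcs from the front of this list until we reach a witness, applying Rule 2 to each arc that comes from a descendant of $v$. If the list runs out, we apply Rule 1. If we reach a witness $(x,y)$, it will remain one until $x$ is in $B(u)$, so we put $v$ on the second kind of list, $\wait(\find(x))$. Iteration $u$ scans only the leaders on $\wait(u)$.

The tree arc $(p(v),v)$ is given an extra copy at each end of $\inl(v)$. The front copy lets $v$ begin by waiting on its parent. The rear copy keeps the list from running out before $p(v)$ is in $B(u)$. This gives Version 2, in which $[\ ]$ is the empty list and $\cdot$ is concatenation.

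\begin{figure}[t]
\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{center}
\textbf{Algorithm WD: Find Dominators Using Witnesses, Version 2}
\end{center}
\textbf{Initialization:} Compute $T$, the vertex numbering, and $\mathit{size}$. For each $v$, create the set $\{v\}$, let $\wait(v)$ list the children of $v$, and let $\inl(v)$ list the arcs into $v$. If $v\ne s$, add a copy of $(p(v),v)$ at each end of $\inl(v)$.
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\kill
\textbf{Main Loop:}\\
\>\textbf{for} $u=n$ \textbf{down to} $1$ \textbf{do}\\
\>\>\textbf{while} $\wait(u)\ne[\ ]$ \textbf{do}\\
\>\>\>delete some $v$ from $\wait(u)$\\
\>\>\>\textbf{if} $\find(v)=v$ \textbf{then} $\scan(v)$\\[1ex]
\textbf{Last Pass:} as in Version 1.\\[1ex]
procedure $\scan(v)$:\\
\>\textbf{while} $\inl(v)\ne[\ ]$ \textbf{do}\\
\>\>let $(x,y)$ be the first arc on $\inl(v)$\\
\>\>\textbf{if} $\find(x)\ne u$ and $x$ is not a descendant of $v$ \textbf{then}\\
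\>\>\>add $v$ to $\wait(\find(x))$; \textbf{return}\\
\>\>delete the first arc from $\inl(v)$\\
\>\>\textbf{while} $\find(x)\notin\{u,v\}$ \textbf{do}\\
\>\>\>$r\leftarrow\find(x)$; $\rel(r)\leftarrow v$; $\merge(r,v)$\`(Rule 2)\\
\>$\dom(v)\leftarrow u$; $\merge(v,u)$\`(Rule 1)\\[1ex]
procedure $\merge(r,w)$:\\
\>$\unite(p(r),r)$; $\inl(w)\leftarrow\inl(r)\cdot\inl(w)$; $\wait(w)\leftarrow\wait(r)\cdot\wait(w)$
\end{tabbing}
\end{minipage}}
\end{center}
\end{figure}

We prove that a run of Version 2 is a run of Version 1. The first lemma checks the bookkeeping. Its invariants hold between scans and between passes through the outer loop of a scan.

\begin{lemma}
\label{lem:lists}
The following hold for every leader $v\ne s$.
\begin{itemize}
\item[(c)] The list $\inl(v)$ contains only arcs into $B(v)$ and, if nonempty, ends with $(p(v),v)$.
\item[(d)] Unless $v$ is being scanned, $\inl(v)$ has a first arc $(x,y)$, vertex $x$ is not a descendant of $v$, and $v$ occurs once on $\wait(\find(x))$ and on no other wait list.
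\end{itemize}
Furthermore, in each call $\scan(v)$ we have $v>u$; the inner loop either does nothing or applies Rule 2; and if the last line is reached, then $p(v)\in B(u)$.
\end{lemma}
\begin{proof}
Both invariants hold initially. Assume they have held so far, and consider a scan of $v$. The list $\inl(v)$ does not change before the first scan of $v$, so at that scan $u=\find(p(v))<v$ by (d). Since $u$ never increases, $v>u$ now as well.

Suppose the scan deletes $(x,y)$. If $x\in B(u)$, the inner loop does nothing. Otherwise $x$ is a descendant of $v$, so $(x,y)\ne(p(v),v)$, and the latter arc is still at the rear of $\inl(v)$. The inner loop climbs the tree path from $x$ to $v$, linking every leader below $v$. This is Rule 2. If the scan reaches its last line, the last arc it deleted was $(p(v),v)$. As $p(v)$ is not a descendant of $v$, we have $p(v)\in B(u)$, and $\merge(v,u)$ adds $B(v)$ to $B(u)$.

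In both kinds of merging, the lists of an absorbed block pass to the leader of the block that absorbs it. Among the in-lists of surviving leaders only $\inl(v)$ changes, and only at the front; the call $\merge(v,u)$ adds nothing to $\inl(u)$. This preserves (c), and it preserves (d) for leaders other than $v$. At the end of the scan, either $v$ is no longer a leader or the line that returns has restored (d) for $v$.
\end{proof}

The next lemma explains why an arc, once deleted, need never be examined again.

\begin{lemma}
\label{lem:empty}
When $\scan(v)$ reaches its last line, every arc into $B(v)$ comes from $B(u)\cup B(v)$.
\end{lemma}
\begin{proof}
We claim that from the end of the pass that deletes an arc $(x,y)$ onward,
\[
\text{the block containing $x$ contains an ancestor of $y$ that is at least $u$.}\tag{$*$}
\]
Blocks only grow and $u$ only decreases, so it suffices to check ($*$) at the end of that pass. Let $w>u$ be the leader then being scanned, so that $y\in B(w)$. Either $x\in B(w)$, and $w$ is the required ancestor, or $x\in B(u)$, and $u$ is an ancestor of $y$ by Lemma~\ref{lem:dfs}(i). This proves the claim.

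Now suppose $\scan(v)$ reaches its last line, and let $(x,y)$ be an arc into $B(v)$. In-lists move with their blocks and $\inl(v)$ is empty, so $(x,y)$ has been deleted and satisfies ($*$). By Lemma~\ref{lem:lists}, $p(v)\in B(u)$. The ancestors of $y$ that are at least $u$ therefore form the tree path from $u$ to $y$, which lies in $B(u)$ as far as $p(v)$ and in $B(v)$ from there on. By ($*$), $x$ is in one of these two blocks.
\end{proof}

\begin{theorem}
\label{thm:main}
Version 2 of Algorithm WD computes the dominator tree of any flow graph. It does $n-1$ unite operations along the arcs of the fixed tree $T$, $O(m)$ find operations, and $O(m)$ other work on lists and maps. Hence it runs in $O(m\alpha(n,m/n))$ time, or in $O(m)$ time on a RAM, according to the implementation of the sets.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:lists} and~\ref{lem:empty}, all changes to the blocks are applications of Rules 1 and 2. Iteration $u$ ends with $\wait(u)$ empty. At that time, by (c) and (d), the first arc on $\inl(v)$ is a witness for each leader $v>u$. Thus the run is a run of Version 1, and Theorem~\ref{thm:v1} gives correctness.

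The in-lists initially have $m+2(n-1)$ entries, and no more are created. By (d), a scan begins with $\find(x)=u$, so it deletes at least one entry. Thus there are $O(m)$ scans and $O(m)$ deletions from in-lists. The wait lists start with $n-1$ entries and each scan adds at most one. There are $n-1$ merges, and with circular linked lists each takes constant time apart from its unite. Each deletion from a list, each scan, and each merge accounts for a constant number of finds and a constant amount of other work.

Path compression with union by size performs $n-1$ unites and $O(m)$ finds in $O(m\alpha(n,m/n))$ time~\cite{dsu}. When an $n$-vertex rooted tree is given in advance and each unite joins a vertex to its parent, the structure of Gabow and Tarjan~\cite{gt} performs any on-line sequence of $k$ operations in $O(n+k)$ time on a RAM with logarithmic word size. These two results give the two bounds.
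\end{proof}

As an example, take the tree arcs $(1,2),(2,3),(3,4),(2,5)$ and the further arcs $(4,3)$, $(5,4)$, $(1,5)$. In iteration $3$, vertex $4$ finds the witness $(5,4)$ and waits on $5$. In iteration $2$, vertex $3$ meets $(4,3)$, absorbs $4$ by Rule 2, inherits $(5,4)$, and also waits on $5$. Vertex $5$ finds $(1,5)$ and waits on $1$. In iteration $1$, Rule 1 adds the blocks of $2$, $5$, and $3$ to $B(1)$, in that order. The last pass sets $\dom(4)=\dom(3)=1$.

\section{Remarks}
\label{sec:remarks}

Rules 1 and 2 are counterparts of the two kinds of contraction in Algorithm GD of Fraczak et al.~\cite{fgmt}. Contracting cycles in this way goes back to Tarjan's computation of loops~\cite{loops}, and completing $d$ from relative dominators in a last pass goes back to Lengauer and Tarjan~\cite{lt}. Algorithm GD must know when an arc is ready to be treated as a forward arc or a back arc, and a cross arc may turn into either. This is why it computes nca's. Algorithm WD classifies an arc only when the arc reaches the front of a list, and then a find and a descendant test suffice. It also has no need to make the graph of blocks acyclic: Lemma~\ref{lem:witness} uses only the fact that witnesses come from blocks whose leaders are finished later.

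Fraczak et al.\ also give a variant that reports a loop nesting forest and can certify its output. The pass that builds the forest and its loop exits is a version of Tarjan's algorithm~\cite{loops} and makes no use of dominators. It can be run unchanged beside Algorithm WD, with the same kind of set structure and within the same time bounds. The method of Georgiadis and Tarjan~\cite{cert} then turns the loop information and the dominator tree into a low-high order, which certifies the tree. These additions are independent of the proof above.

We have not measured the speed of Algorithm WD. It would be interesting to compare it with the implementations in~\cite{glpt}.

\begin{thebibliography}{99}

\bibitem{ahlt}
S.~Alstrup, D.~Harel, P.~W. Lauridsen, and M.~Thorup.
Dominators in linear time.
\emph{SIAM J. Comput.}, 28(6):2117--2132, 1999.

\bibitem{bgkrtw}
A.~L. Buchsbaum, L.~Georgiadis, H.~Kaplan, A.~Rogers, R.~E. Tarjan, and J.~R. Westbrook.
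Linear-time algorithms for dominators and other path-evaluation problems.
\emph{SIAM J. Comput.}, 38(4):1533--1573, 2008.

\bibitem{cytron}
R.~Cytron, J.~Ferrante, B.~K. Rosen, M.~N. Wegman, and F.~K. Zadeck.
Efficiently computing static single assignment form and the control dependence graph.
\emph{ACM Trans. Program. Lang. Syst.}, 13(4):451--490, 1991.

\bibitem{fgmt}
W.~Fraczak, L.~Georgiadis, A.~Miller, and R.~E. Tarjan.
Finding dominators via disjoint set union.
\emph{J. Discrete Algorithms}, 23:2--20, 2013. arXiv:1310.2118.

\bibitem{gabow}
H.~N. Gabow.
The minset-poset approach to representations of graph connectivity.
\emph{ACM Trans. Algorithms}, 12(2), 2016.

\bibitem{gt}
H.~N. Gabow and R.~E. Tarjan.
A linear-time algorithm for a special case of disjoint set union.
\emph{J. Comput. Syst. Sci.}, 30(2):209--221, 1985.

\bibitem{glpt}
L.~Georgiadis, L.~Laura, N.~Parotsidis, and R.~E. Tarjan.
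Loop nesting forests, dominators, and applications.
In \emph{Proc. 13th Symposium on Experimental Algorithms}, 2014.

\bibitem{cert}
L.~Georgiadis and R.~E. Tarjan.
Dominator tree certification and independent spanning trees.
arXiv:1210.8303, 2012.

\bibitem{lt}
T.~Lengauer and R.~E. Tarjan.
A fast algorithm for finding dominators in a flowgraph.
\emph{ACM Trans. Program. Lang. Syst.}, 1(1):121--141, 1979.

\bibitem{chaff}
M.~W. Moskewicz, C.~F. Madigan, Y.~Zhao, L.~Zhang, and S.~Malik.
Chaff: Engineering an efficient SAT solver.
In \emph{Proc. 38th Design Automation Conference}, pages 530--535, 2001.

\bibitem{ramalingam}
G.~Ramalingam.
On loops, dominators, and dominance frontiers.
\emph{ACM Trans. Program. Lang. Syst.}, 24(5):455--490, 2002.

\bibitem{rr}
G.~Ramalingam and T.~Reps.
An incremental algorithm for maintaining the dominator tree of a reducible flowgraph.
In \emph{Proc. 21st ACM Symposium on Principles of Programming Languages}, pages 287--296, 1994.

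\bibitem{dfs}
R.~E. Tarjan.
Depth-first search and linear graph algorithms.
\emph{SIAM J. Comput.}, 1(2):146--160, 1972.

\bibitem{dsu}
R.~E. Tarjan.
Efficiency of a good but not linear set union algorithm.
\emph{J. ACM}, 22(2):215--225, 1975.

\bibitem{loops}
R.~E. Tarjan.
Edge-disjoint spanning trees and depth-first search.
\emph{Acta Informatica}, 6(2):171--185, 1976.

\end{thebibliography}

\end{document}
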